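\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mn}{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Reversible chains are slow coupon collectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubroff and Kahn proved Benjamini's conjecture that random walk is exponentially unlikely to cover a graph in linear time. We show that this is a property of every \emph{function} of a stationary reversible chain, however large the state space:

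\mn
\textbf{Theorem.} \emph{For any stationary reversible Markov chain and any $n$ disjoint sets of states,}
\[
\pr(X_0,\ldots,X_T \mbox{ \emph{meets all the sets}})\le 2\exp[-ne^{-T/n}/96].
\]
Independent sampling shows that the exponent has the right order. For a fixed starting point there is a sharp threshold: random walk on an $n$-colored graph with at most $a^n$ vertices is exponentially unlikely to see all colors in $Cn$ steps if $a^2<(C+1)/(C-1)$, and may be almost sure to do so if $a^2>(C+1)/(C-1)$. Both results come from one inequality, valid for all Markov chains, which bounds the speed of covering in terms of irreversibility.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Suppose the states of a Markov chain are colored with $n$ colors. Independent samples need about $n\log n$ steps to see every color, and a rotation of the $n$-cycle needs only $n$. \emph{Can a reversible chain, given as many states as it likes, do substantially better than independent sampling?}

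When each color is a single state, this is a question about cover times, and the answer is no. Aldous \cite{Aldous} proved a lower bound of order $n\log n$ for the mean cover time from stationarity, and Feige \cite{Feige} obtained $(1-o(1))n\log n$ for random walk on a graph from any start. Benjamini conjectured that covering an $n$-vertex simple graph in $Cn$ steps has probability at most $e^{-\eps n}$, with $\eps=\eps(C)>0$. This was proved for bounded degree by Benjamini, Gurel-Gurevich and Morris \cite{BGM}, for trees by Yehudayoff \cite{Yehudayoff}, and in general by Dubroff and Kahn \cite{DK}, who asked for a reasonable value of $\eps$.

These proofs use the fact that the chain starts afresh at each visit to a given target. With color classes this fails: the sequence of colors is not Markov, and may have arbitrarily long memory. (Think of the top card in a shuffle, a tagged particle in an exclusion process, or a statistic of a Metropolis chain.) Nor is it enough that the color sequence is invariant under time reversal, since that is also true of a rotation with random direction. We are not aware of any earlier superlinear bound in this generality. Our first result is that the memory does not help.

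\begin{thm}\label{thmMain}
Let $(X_t)$ be a stationary reversible Markov chain on any state space, and $A_1,\ldots,A_n$ disjoint sets of states. Let $Z$ be the number of these sets missed by $X_0,\ldots,X_T$, and $\mu=ne^{-T/n}$. Then for each $\eps\in(0,1]$,
\[
\pr(Z\le(1-\eps)\mu)\le 2\exp[-\eps^2\mu/96].
\]
\end{thm}

\noindent
Apart from the constants 2 and 96, this is the Chernoff bound for independent uniform coupons. That $\E Z$ is at least about $\mu$ follows from the Blakley--Roy inequality \cite{BR}; the content of the theorem is the lower tail, for which no mixing assumption is made.

Every vertex of an $n$-vertex graph has stationary probability at least $n^{-2}$. So the case of singletons bounds the probability in Benjamini's conjecture by $2n^2\exp[-e^{-C}n/96]$, and the exponent is that of the complete graph up to a constant factor.

For general colorings the starting point does matter. We can say exactly how large a graph must be before the conclusion of \cite{DK} can fail.

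\begin{thm}\label{thmLinear}
Fix $C>1$ and $a>1$, and let $n$ be large.

\noindent
{\rm (a)} If $a^2<\frac{C+1}{C-1}$, there is an $\eps=\eps(a,C)>0$ such that, on any $n$-colored graph with at most $a^n$ vertices and from any start, the first $Cn$ steps of random walk miss at least $\eps n$ colors with probability at least $1-e^{-\eps n}$.

\noindent
{\rm (b)} If $a^2>\frac{C+1}{C-1}$, there are $n$-colored graphs with at most $a^n$ vertices on which random walk, suitably started, sees all colors in $Cn$ steps with probability $1-o(1)$.
\end{thm}

\noindent
Feige's bound, with its constant, survives almost as long.

\begin{thm}\label{thmFeige}
{\rm (a)} Fix $\beta\in(0,1)$. On any $n$-colored graph with $\exp[o(n/\log n)]$ vertices and from any start, random walk sees all colors in $\beta n\log n$ steps with probability at most $\exp[-n^{1-\beta-o(1)}]$.

\noindent
{\rm (b)} For each $\gamma>0$ there are $\beta<1$ and $n$-colored graphs with at most $\exp[\gamma n/\log n]$ vertices for which this probability, from a suitable start, is $1-o(1)$.
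\end{thm}

The bounds in all three theorems come from a statement about \emph{arbitrary} Markov chains, which need not be reversible, stationary or time-homogeneous. It also allows the targets to overlap. Let $\cA$ be a finite family of sets of states, with weights $w_A\ge0$ satisfying
\begin{equation}\label{packing}
\sum_{A\in\cA}w_A\one_A\le 1 ,
\end{equation}
and set
\[
n=\sum_{A\in\cA}w_A,\qquad Z=\sum\{w_A: X_0,\ldots,X_T\notin A\}.
\]
(The main case is that of disjoint sets with unit weights.) For $t\ge1$ define the forward and backward \emph{hazards}
\[
p_t(A)=\pr(X_{t+1}\in A\mid X_t),\qquad q_t(A)=\pr(X_{t-1}\in A\mid X_t).
\]
We measure irreversibility by the \emph{current}, the random variable
\[
J=\sum_{t=1}^T\sum_{A\in\cA}w_A\,(q_t(A)-p_t(A))^+ .
\]

\begin{thm}\label{thmCurrent}
Let $0\le j\le T$, with $m:=n-j>0$, and set $\mu=me^{-(T-j)/m}$. Then for any Markov chain and each $\eps\in(0,1]$,
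\[
\pr(J\le j \mbox{ and } Z\le(1-\eps)\mu)\le 2\exp\Big[-\frac{\eps^2\mu}{96}\cdot\frac mn\Big].
\]
\end{thm}

\noindent
Thus each unit of current buys at most one coupon, and the remaining coupons come no faster than they would to the classical collector. The value of $\mu$ is the right one for every $j$: a chain that runs through $j$ states in order and then samples uniformly from $m$ others has $J=j$ and $\E Z=m(1-1/m)^{T-j+1}$.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The pairs $(X_t,X_{t-1})$ and $(X_t,X_{t+1})$ have the same law, so $p_t=q_t$ and $J=0$ almost surely. Take $j=0$ in Theorem~\ref{thmCurrent}.
\end{proof}

A reversible chain started out of equilibrium does carry a current, but only a limited one. For $\alpha\in(0,1)$ and $|v|\le1$, set
\[
\chi_\alpha(v)=2-(1+v)^\alpha(1-v)^{1-\alpha}-(1-v)^\alpha(1+v)^{1-\alpha}.
\]

\begin{lemma}\label{lemmaJ}
Let $P$ be a finite irreducible transition matrix, reversible with respect to $\pi$. Let $x$ be a state and $L=\log(1/\pi_x)$.

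\noindent
{\rm (a)} If $X_0=x$, then $\pr(J>j)\le\exp[(L-j^2/T)/3]$ for all $j\ge0$.

\noindent
{\rm (b)} If $X_0$ has law $\nu=\sum_{i\ge0}(1-z)z^iP^i(x,\cdot)$, where $z=T/(T+1)$, then for all $\alpha,v\in(0,1)$,
\[
\pr(J>vT)\le\exp\Big[\frac{2\alpha(L+1)-T\chi_\alpha(v)}{2+2\alpha}\Big].
\]
\end{lemma}

Aldous \cite{Aldous} derived his bound from a comparison: under weak conditions, the mean cover time of a stationary reversible chain is at least a constant times that of independent samples from $\pi$. Theorem~\ref{thmMain} gives such a comparison for sets, with the best constant.

\begin{thm}\label{thmIID}
Consider a sequence of finite, irreducible, stationary reversible chains, each with a family of disjoint nonempty sets $A_i$. Let $\tau$ be the time the chain takes to meet all the sets, and $\tau^*$ the corresponding time for independent samples from $\pi$. If $\min_i\pi(A_i)\cdot\E\tau^*\to\infty$, then
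\[
\E\tau\ge(1-o(1))\,\E\tau^*.
\]
\end{thm}

\mn
\emph{Antecedents.}
The forward supermartingale of Section~\ref{secMain} descends from the ``survival'' martingales of \cite[Lemmas 1, 2]{Aldous}, which were also the starting point of \cite{DK}. Pairing a forward martingale with a backward one is an idea of Lyons and Zheng \cite{LZ}, used to bound displacement in \cite{NPSS} and \cite{Peyre}. What seems new is that the \emph{terminal value} of the survival martingale can be estimated by running time backward; this replaces all analysis of the structure of the graph. Lemma~\ref{lemmaJ} is a relative of the Carne--Varopoulos bound \cite{Carne,Varopoulos,Peyre} and of the speed limits of stochastic thermodynamics \cite{SFS}. The function $v\log\frac{1+v}{1-v}$ behind Theorem~\ref{thmLinear} also appears in the entropy--drift inequality of \cite{GMM}.

We have not determined the constant in the exponent of Theorem~\ref{thmMain}.

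\begin{question}
When $\eps=1$, can 96 be replaced by a quantity tending to 1 as $T/n\to\infty$?
\end{question}

\mn
\emph{Outline.}
Section~\ref{Prelim} has two elementary lemmas. Theorem~\ref{thmCurrent} is proved in Section~\ref{secMain} and Lemma~\ref{lemmaJ} in Section~\ref{secJ}. Section~\ref{secThresholds} derives Theorems~\ref{thmLinear} and \ref{thmFeige}, and Section~\ref{secIID} derives Theorem~\ref{thmIID}. Section~\ref{secMore}, which can be read now, gives three short further applications.

\mn
\emph{Usage.}
Sets of states are measurable, $T$ is a positive integer, $[T]=\{1,\ldots,T\}$, and logarithms are natural. Graphs are finite, simple and connected, and random walk moves to a uniformly chosen neighbor, so that $\pi_x\ge|V|^{-2}$ for each vertex $x$. An $n$-coloring is any map $V\to[n]$. We write $\|\cdot\|$ for total variation distance, and omit integer parts where they have no effect.

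\section{Preliminaries}\label{Prelim}

We use the Markov property in both directions: given $X_t$, the past and the future are independent. In particular,
\[
\pr(X_{t-1}\in A\mid X_t,X_{t+1},\ldots)=q_t(A).
\]

Our first lemma is a single step of the usual exponential supermartingale for a point process.

\begin{lemma}\label{step}
Assume \eqref{packing}. Let $Y$ be a random state, $\sigma$ an independent exponential variable of mean 1, and $a_A:[0,\infty)\to\mathbb R$ a continuous function for each $A\in\cA$. Then
\[
\E\exp\sum_Aw_A\Big[a_A(\sigma)\one_{\{Y\in A\}}-\pr(Y\in A)\int_0^\sigma(e^{a_A(s)}-1)\,ds\Big]\le1.
\]
\end{lemma}

\begin{proof}
By \eqref{packing} and convexity,
\[
\exp\sum_Aw_A\one_{\{Y\in A\}}a_A(s)\le1+\sum_Aw_A\one_{\{Y\in A\}}(e^{a_A(s)}-1).
\]
Let $\psi(s)>0$ be the mean of the right side. The expectation in the lemma is then at most
\[
\int_0^\infty e^{-s}\,\psi(s)\,e^{-\int_0^s(\psi-1)}\,ds=\int_0^\infty\psi(s)\,e^{-\int_0^s\psi}\,ds\le1.\qedhere
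\]
\end{proof}

The second supplies a test function. It is a small perturbation of $\theta\rho(1+k-\log\rho)$, made constant after its maximum.

\begin{lemma}\label{test}
Let $k\ge0$, $\eta\in(0,1/6]$ and $\theta=\eta e^{-k}$. There is a concave $C^1$ function $h:[1,\infty)\to[0,\eta]$ such that
\begin{equation}\label{h1}
0\le h'\le\theta k,
\end{equation}
\begin{equation}\label{h2}
h(\rho)(1+h(\rho))\le\rho\,(\theta+h'(\rho))\quad\mbox{for all $\rho\ge1$},
\end{equation}
and
\begin{equation}\label{h3}
\log(1+h(1))\ge\theta(1+k-12\eta).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in(0,1]$ let
\[
H(x)=x(1-\log x)-12\eta x+8\eta x^{3/2},
\]
and for $x>1$ let $H(x)=H(1)$. On $(0,1]$ we have
\[
H'(x)=-\log x-12\eta(1-\sqrt x),\qquad H''(x)=-1/x+6\eta/\sqrt x\le0 .
\]
Since $H'(1)=0$ and $H(0+)=0$, the function $H$ is $C^1$, concave and nondecreasing, with values in $[0,1]$.

The maximum of $\sqrt x\,(1-\log x)^2$ on $(0,1]$ is $16e^{-3/2}<4$. So for $x\le1$,
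\begin{equation}\label{Hsq}
H^2\le x^2(1-\log x)^2\le4x^{3/2}\qquad\mbox{and}\qquad H-xH'=x-4\eta x^{3/2}.
\end{equation}
Hence $H(1+\eta H)\le x(1+H')$ for $x\le 1$. This persists for $x>1$, where the left side is constant and the right side increases.

Take $h(\rho)=\eta H(\rho e^{-k})$, so that $h'(\rho)=\theta H'(\rho e^{-k})$. We have just proved \eqref{h2}, and \eqref{h1} holds because $H'(e^{-k})\le k$. Finally, $h(1)=\theta(1+k-12\eta+8\eta e^{-k/2})$, while \eqref{Hsq} gives $h(1)^2\le4\theta\eta e^{-k/2}$. So \eqref{h3} follows from $\log(1+y)\ge y-y^2$ for $y\geq 0$.
\end{proof}

\section{Proof of Theorem~\ref{thmCurrent}}\label{secMain}

\noindent
\emph{Preview.}
Suppose the sets are disjoint, $p_t=q_t$, and the hazards are small. At each time $t$ and for each $A$, a gambler stakes $p_t(A)$ on the event that the next step avoids $A$, and keeps restaking the winnings at fair odds. A visit to $A$ wipes out that account. At time $T$ the account therefore holds about $e^{\xi_A}-1$, where $\xi_A$ is the hazard accumulated since the last visit to $A$. The game is fair and the total stake is at most $T$.

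Now read the path backward. Then $\xi_A$ is the hazard accumulated up to the \emph{first} visit to $A$. If all the sets are visited, the $\xi_A$'s should thus look like independent exponentials, and $\sum e^{\xi_A}$ should be at least about $n\log n$. The two descriptions are compatible only if $T$ is at least about $n\log n$. Where $q_t$ exceeds $p_t$, the gambler makes up the difference with a larger stake, and this is how $J$ enters.

\medskip
Fix $k,\eta,\theta$ and $h$ as in Lemma~\ref{test}, and let $g=\log(1+h)$, so $0\le g\le\eta$. We will show that
\begin{equation}\label{master}
\E\exp\tfrac12\Big[\theta\big(n(1+k-12\eta)-T-kJ\big)-\eta Z\Big]\le e^\eta .
\end{equation}

Exponential holding times will let us treat large and small hazards alike. Let $\sigma_1,\ldots,\sigma_T$ be independent exponentials of mean 1, independent of the chain. Set $S_0=0$, $S_t=\sigma_1+\cdots+\sigma_t$ and $S=S_T$.

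The objects defined next depend on a set $A\in\cA$, which we usually suppress. For $t\in[T]$ the \emph{stake} is
\[
c_t=\theta\,[\,q_t+k(q_t-p_t)^+].
\]
By \eqref{packing} we have $\sum_Aw_Aq_t(A)\le1$, so
\begin{equation}\label{stake}
\sum_{t=1}^T\sum_Aw_Ac_t(A)\le\theta(T+kJ).
\end{equation}
Let $p,q,c$ be the step functions equal to $p_t,q_t,c_t$ on $(S_{t-1},S_t]$. For $0\le r\le s\le S$, set
\[
U(r,s)=1+\int_r^sc(v)\exp\Big[\int_v^s(p+c)\Big]dv .
\]
Then $U\ge1$, and $U$ is nonincreasing in $r$. We look at $U$ first as a function of $s$ and then as a function of $r$. What makes both views possible is that $p_t,q_t,c_t$ depend only on $X_t$.

\mn
\emph{Forward.}
Since $\partial_sU=(p+c)U-p$, the function $y(s)=\log U(r,s)$ solves
\begin{equation}\label{ode}
y'=c+p(1-e^{-y}).
\end{equation}
The \emph{resets} of $A$ are the time $0$ and the times $S_t$ with $t\in[T]$ and $X_{t+1}\in A$. Let $u(s)=\log U(r,s)$, where $r$ is the last reset in $[0,s]$, and put
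\[
\Phi=\sum_Aw_A\Big[u_A(S)-\int_0^Sc_A\Big].
\]

\begin{claim}\label{forward}
$\E e^\Phi\le1$.
\end{claim}

\begin{proof}
Let $\cF_t$ be generated by $X_0,\ldots,X_t$ and $\sigma_1,\ldots,\sigma_{t-1}$. For $t\in[T]$, let $y$ be the solution on $[0,\infty)$ of \eqref{ode} with the constant coefficients $c_t,p_t$ and with $y(0)=u(S_{t-1})$. It is $\cF_t$-measurable, and $u(S_t)=y(\sigma_t)\one_{\{X_{t+1}\notin A\}}$. Therefore
\[
u(S_t)-u(S_{t-1})-c_t\sigma_t=-y(\sigma_t)\one_{\{X_{t+1}\in A\}}-p_t\int_0^{\sigma_t}(e^{-y}-1).
\]
Let $\Phi_t$ be the sum of these expressions over $A$, with weights $w_A$. Lemma~\ref{step}, with $Y=X_{t+1}$ and $a=-y$, gives $\E[e^{\Phi_t}\mid\cF_t]\le1$. Since $\Phi_t$ is $\cF_{t+1}$-measurable and $\Phi=\sum\Phi_t$, the claim follows.
\end{proof}

\noindent
\emph{Backward.}
For $r\in[0,S]$ let
\[
V(r)=U(r,S),\qquad\rho(r)=V(r)^{-1}\exp\Big[\int_r^S(p+c)\Big].
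\]
Then $V(S)=\rho(S)=1$. Also $\rho\ge1$, since replacing the factor $c(v)$ by $p(v)+c(v)$ in the definition of $U(r,S)$ turns it into $\exp[\int_r^S(p+c)]$. Writing $D=-d/dr$, we have
\begin{equation}\label{ode2}
D\log V=c\rho,\qquad D\rho=\rho\,(p+c-c\rho).
\end{equation}
The stakes were chosen so that, except at the points $S_t$,
\begin{equation}\label{drift}
D\,[\log V+g(\rho)]\ge q\,h(\rho).
\end{equation}
[\emph{Because}: concavity gives $h-(\rho-1)h'\ge h(1)\ge0$. So, using \eqref{ode2}, \eqref{h1} and \eqref{h2},
\begin{align*}
(1+h)\,D\,[\log V+g(\rho)]&=c\rho\,[1+h-(\rho-1)h']+p\rho h'\\
&\ge\rho\,[\theta q+\theta k(q-p)^++ph']\\
&\ge q\rho\,(\theta+h')\;\ge\; q\,h(1+h).]
\end{align*}

For $t\in[T]$, let $\cB_t$ consist of those $A$ that contain none of $X_t,\ldots,X_{T+1}$, and let $\cB=\cB_T$. If $A\in\cB$ is met by $X_0,\ldots,X_T$, let $\ell\le T-1$ be the time of its last visit and set $r_A=S_\ell$. If $A\in\cB$ is missed, set $r_A=0$. Put
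\[
\Psi=\sum_{A\in\cB}w_A\Big[g(\rho(r_A))\one_{\{A\text{ met}\}}-\int_{r_A}^Sq\,h(\rho)\Big].
\]

\begin{claim}\label{backward}
$\E e^\Psi\le1$.
\end{claim}

\begin{proof}
We have $\Psi=\sum_{t\in[T]}\Psi_t$, where
\[
\Psi_t=\sum_{A\in\cB_t}w_A\Big[g(\rho(S_{t-1}))\one_{\{X_{t-1}\in A\}}-q_t\int_{S_{t-1}}^{S_t}h(\rho)\Big].
\]
Let $\cG_t$ be generated by $X_t,\ldots,X_{T+1}$ and $\sigma_{t+1},\ldots,\sigma_T$. Then $\cB_t$ and $\rho(S_t)$ are $\cG_t$-measurable. So is the solution $y:[0,\infty)\to[1,\infty)$ of
\[
y'=y(p_t+c_t-c_ty),\qquad y(0)=\rho(S_t),
\]
and $\rho(S_t-s)=y(s)$ for $0\le s\le\sigma_t$ by \eqref{ode2}. Apply Lemma~\ref{step} conditionally on $\cG_t$, with $Y=X_{t-1}$, taking $a=g(y)$ for $A\in\cB_t$ and $a=0$ otherwise. Since $e^g-1=h$, this gives $\E[e^{\Psi_t}\mid\cG_t]\le1$. As $\Psi_t$ is $\cG_{t-1}$-measurable, the claim follows.
\end{proof}

\noindent
\emph{Comparison.}
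Let $A\in\cB$. Integrating \eqref{drift} gives
\[
\int_{r_A}^Sq\,h(\rho)\le\log V(r_A)+g(\rho(r_A))-g(1).
\]
The set $A$ has no reset after $r_A$, so $\log V(r_A)\le u_A(S)$. The bracket belonging to $A$ in the definition of $\Psi$ is therefore at least
\[
g(1)-u_A(S)-\eta\one_{\{A\text{ missed}\}}.
\]
The sets outside $\cB$ have total weight at most 2 by \eqref{packing}, and satisfy $u_A(S)\ge0$. Hence
\[
\Phi+\Psi\ge ng(1)-2\eta-\eta Z-\sum_{t=1}^T\sigma_t\sum_Aw_Ac_t(A).
\]
By the two claims and Cauchy--Schwarz, $\E e^{(\Phi+\Psi)/2}\le1$. We substitute the last display and apply Jensen's inequality given the chain, which replaces each $\sigma_t$ by 1. With \eqref{h3} and \eqref{stake}, this yields \eqref{master}.

\begin{proof}[Proof of Theorem~\ref{thmCurrent}]
Take
\[
k=(T-j)/m,\qquad\eta=\eps m/(24n).
\]
Then $n(1+k)-T-kj=m$ and $\theta m=\eta\mu$. On the event in the theorem, the bracket in \eqref{master} is thus at least
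\[
\theta(m-12\eta n)-\eta(1-\eps)\mu=\eta\mu(1-\eps/2)-\eta\mu(1-\eps)=\eta\eps\mu/2 .
\]
By Markov's inequality the event has probability at most $e^\eta\exp[-\eta\eps\mu/4]$. Since $e^\eta<2$, this is the stated bound.
\end{proof}

\section{Proof of Lemma~\ref{lemmaJ}}\label{secJ}

Let $f_t(y)=\pr(X_t=y)/\pi_y$. Since $P^i(x,y)/\pi_y=P^i(y,x)/\pi_x$, in both parts of the lemma we have, for all $t$,
\begin{equation}\label{density}
f_t\le e^L\qquad\mbox{and}\qquad\E[1/f_t(X_t)]=\pi(f_t>0)\le1 .
\end{equation}
Given $X_t$, the laws of $X_{t+1}$ and (by reversibility) of $X_{t-1}$ are
\[
P_t(y)=P(X_t,y)\qquad\mbox{and}\qquad Q_t(y)=P(X_t,y)f_{t-1}(y)/f_t(X_t).
\]
Let $\delta_t=\|Q_t-P_t\|$. By \eqref{packing},
\begin{equation}\label{JTV}
J\le\sum_{t=1}^T\sum_y(Q_t(y)-P_t(y))^+=\sum_{t=1}^T\delta_t .
\end{equation}

For $\alpha\in(0,1)$ set
\[
a_t=\sum_yP_t(y)^{1-\alpha}Q_t(y)^\alpha,\qquad b_t=\sum_yP_t(y)^\alpha Q_t(y)^{1-\alpha}.
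\]
Weighted geometric means are concave, so $\chi_\alpha$ is convex. It is also even, hence nondecreasing on $[0,1]$. It follows that
\begin{equation}\label{affinity}
2-a_t-b_t\ge\chi_\alpha(\delta_t).
\end{equation}
[\emph{Because}: write $P_t=(1-\zeta)M$ and $Q_t=(1+\zeta)M$, with $M=(P_t+Q_t)/2$. The left side is the $M$-average of $\chi_\alpha(|\zeta|)$, and $\delta_t$ is the $M$-average of $|\zeta|$.]

Conditioning successively in the backward direction shows that
\[
B:=\prod_{t=1}^T\frac1{b_t}\Big(\frac{f_t(X_t)}{f_{t-1}(X_{t-1})}\Big)^\alpha
\]
has mean 1. The product telescopes, so \eqref{density} gives
\begin{equation}\label{bprod}
\prod_{t=1}^Tb_t^{-1}\le e^{\alpha L}\,B\,f_T(X_T)^{-\alpha}.
\end{equation}

\mn
\emph{Proof of} (a).
Take $\alpha=1/2$. Then $a_t=b_t$ and $\chi_{1/2}(v)\ge v^2$, so \eqref{affinity} gives $b_t\le\exp[-\delta_t^2/2]$. By \eqref{JTV} we have $J^2/T\le\sum\delta_t^2$. Thus \eqref{bprod} and H\"older's inequality yield
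\[
\E e^{J^2/(3T)}\le\E\prod b_t^{-2/3}\le e^{L/3}\,(\E B)^{2/3}\,(\E[1/f_T(X_T)])^{1/3}\le e^{L/3},
\]
and (a) follows from Markov's inequality.\qed

\mn
\emph{Proof of} (b).
Here every $f_t$ is positive, and $z\,\nu P\le\nu$, so that $f_{t-1}\ge z^2f_{t+1}$. Conditioning in the forward direction shows that
\[
F:=\prod_{t=1}^T\frac1{a_t}\Big(\frac{f_{t-1}(X_{t+1})}{f_t(X_t)}\Big)^\alpha
\]
has mean 1. After we bound $f_{t-1}$ below by $z^2f_{t+1}$, this product also telescopes. Since $z^{-T}\le e$, we get
\[
\prod_{t=1}^Ta_t^{-1}\le e^{\alpha(L+2)}\,F\,f_{T+1}(X_{T+1})^{-\alpha}.
\]
Multiply this by \eqref{bprod} and raise to the power $1/(2+2\alpha)$. Each of $F$, $B$, $1/f_{T+1}(X_{T+1})$ and $1/f_T(X_T)$ has mean at most 1, and their exponents sum to 1. So H\"older's inequality gives
\[
\E\prod(a_tb_t)^{-1/(2+2\alpha)}\le\exp\Big[\frac{2\alpha(L+1)}{2+2\alpha}\Big].
\]
On the other hand, by \eqref{affinity}, \eqref{JTV} and convexity,
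\[
-\sum\log(a_tb_t)\ge\sum(2-a_t-b_t)\ge\sum\chi_\alpha(\delta_t)\ge T\chi_\alpha(J/T).
\]
Markov's inequality completes the proof.\qed

\section{Thresholds}\label{secThresholds}

In this section $\cA$ is the family of color classes, with unit weights. The graph enters the two upper bounds only through $L\le2\log|V|$. They therefore hold for any finite irreducible reversible chain under the corresponding hypothesis on $L=\log(1/\pi_x)$.

\begin{proof}[Proof of Theorem~\ref{thmLinear}{\rm (a)}]
Let $T=Cn$ and $\lambda=2\log a$, so that $L\le\lambda n$ and $\lambda<\log\frac{C+1}{C-1}$. By continuity there is a $v\in(0,1/C)$ with
\[
Cv\log\frac{1+v}{1-v}>\lambda .
\]
As $\alpha\to0$ we have $\chi_\alpha(v)/\alpha\to2v\log\frac{1+v}{1-v}$. So we may fix $\alpha$ with $C\chi_\alpha(v)>2\alpha\lambda$.

Start the walk from the law $\nu$ of Lemma~\ref{lemmaJ}(b). That lemma gives $\pr(J>vT)\le e^{-\Omega(n)}$. Now use Theorem~\ref{thmCurrent} with $j=vT$. Here $m=(1-vC)n$ and $\mu\ge me^{-C/(1-vC)}$ are both $\Omega(n)$, so
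\[
\pr(Z\le\mu/2)\le\pr(J>j)+2\exp[-\mu m/(384n)]\le e^{-\Omega(n)}.
\]
Since $\nu(x)\ge1/(T+1)$, starting from $x$ multiplies this bound by at most $T+1$. All implied constants depend only on $a$ and $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFeige}{\rm (a)}]
Let $T=\beta n\log n$, fix $\delta\in(0,1-\beta)$, and take $j=\delta n$. Since $L=o(n/\log n)$, Lemma~\ref{lemmaJ}(a) gives $\pr(J>j)\le\exp[-\Omega(n/\log n)]$. Theorem~\ref{thmCurrent} gives
\[
\pr(J\le j\mbox{ and }Z=0)\le2\exp[-\Omega(n^{1-\beta/(1-\delta)})].
\]
The result follows because $\delta$ can be arbitrarily small.
\end{proof}

The examples imitate a biased walk on a path. For $b>1$ and $d\le n$, let $G(b,d)$ have layers $V_1,\ldots,V_d$, with $|V_i|=\lceil nb^i\rceil$ and all edges between consecutive layers. Give $V_i$ color $i$, and start the walk in $V_1$. Until it reaches $V_d$, the walk moves up a layer with probability at least $b^2/(b^2+1+1/n)$. Its changes of level thus dominate independent $\pm1$ steps of mean at least $v_b-1/n$, where
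\[
v_b=(b^2-1)/(b^2+1).
\]
By Chebyshev's inequality, if $d=\Omega(n)$ and $v_b=\Omega(1/\log n)$, then
\begin{equation}\label{climb}
\mbox{with probability $1-o(1)$, the walk reaches $V_d$ by time $(1+o(1))\,d/v_b$.}
\end{equation}
By then it has seen the colors $1,\ldots,d$.

\begin{proof}[Proof of Theorem~\ref{thmLinear}{\rm (b)}]
Choose $b\in(1,a)$ with $b^2>(C+1)/(C-1)$, that is, with $v_b>1/C$. For large $n$ the graph $G(b,n)$ has fewer than $a^n$ vertices, and \eqref{climb} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFeige}{\rm (b)}]
We may assume $\gamma<1$. Let $\delta=\gamma/3$, $d=\delta n$ and $b=e^{2/\log n}$, so that $v_b\sim2/\log n$. Add to $G(b,d)$ a clique $K$, completely joined to $V_d$, with $n^2|V_d|$ vertices of each of the remaining $n-d$ colors. The resulting graph has $\exp[(2\delta+o(1))n/\log n]$ vertices.

From any vertex of $V_d\cup K$, the law of the next step is within total variation distance $O(n^{-3})$ of the uniform law on $K$. So with probability $1-o(1)$ the $n\log n$ steps after reaching $V_d$ can be coupled to agree with independent uniform samples from $K$. By \eqref{climb} and the classical coupon collector bound, all colors are then seen, with probability $1-o(1)$, by time
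\[
(\delta/2+(1-\delta)+o(1))\,n\log n .
\]
Thus $\beta=1-\delta/3$ will do.
\end{proof}

\section{Unequal coupons}\label{secIID}

Here we prove Theorem~\ref{thmIID}. Write $s_i=\pi(A_i)$, order the sets so that $s_1\le s_2\le\cdots$, and choose $k$ to maximize $(\log k)/s_k$. Call the maximum $R$, and fix $\eps\in(0,1)$. For $y\ge0$ a union bound gives
\[
\pr(\tau^*>(1+\eps)R+y/s_1)\le e^{-y}\sum_{i\ge1}i^{-1-\eps},
\]
so $\E\tau^*\le(1+\eps)R+O_\eps(1/s_1)$. By hypothesis the last term is $o(\E\tau^*)$, and therefore $\log k\ge s_1R\to\infty$. Let $B=A_1\cup\cdots\cup A_k$. Since $\pi(B)\le ks_k$, it is enough to prove the following.

\begin{claim}
If $k$ is large and $M=\lfloor(1-\eps)k\log k\rfloor$, then $\pi(B)\,\E\tau\ge M-3$.
\end{claim}

\begin{proof}
Let $Y_0,Y_1,\ldots$ be the positions of the chain at its successive visits to $B$. This is a Markov chain, reversible with respect to $\pi_B=\pi(\cdot\mid B)$. Write $\mathbf P$ and $\mathbf E$ for probability and expectation when it is started from $\pi_B$.

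Let $T_B^+=\min\{t>0:X_t\in B\}$ and, for $y\in B$, let $\varphi(y)=\pi(B)\,\E_yT_B^+$. Reversing the path up to the first visit to $B$ gives
\[
\pr(Y_0=y)=\sum_{t\ge0}\pi_y\,\pr_y(T_B^+>t)=\pi_B(y)\varphi(y).
\]
In particular $\mathbf E\varphi(Y_0)=1$. Let $\kappa$ be the least $i$ for which $Y_0,\ldots,Y_i$ meets all of $A_1,\ldots,A_k$. Adding the expected times between consecutive visits to $B$, we find
\begin{equation}\label{palm}
\pi(B)\,\E\tau\ge\sum_{i\ge0}\mathbf E[\varphi(Y_0)\varphi(Y_i)\one_{\{\kappa>i\}}].
\end{equation}
Always $\kappa>0$, so if $\mathbf E\varphi(Y_0)^2\ge M$ the term $i=0$ suffices.

Otherwise $\bar\varphi=\min\{\varphi,M^2\}$ has $\pi_B$-mean at least $1-1/M$. Since $\sum_{i<M}\lambda^i\ge0$ for $\lambda\in[-1,1]$, the spectral theorem gives
\[
\sum_{i<M}\mathbf E[\bar\varphi(Y_0)\bar\varphi(Y_i)]\ge M(1-1/M)^2\ge M-2 .
\]
So the right side of \eqref{palm} is at least $M-2-M^5\,\mathbf P(\kappa<M)$. Theorem~\ref{thmMain}, applied to $(Y_i)$, gives $\mathbf P(\kappa<M)\le2\exp[-k^\eps/96]$, which is less than $M^{-5}$ for large $k$.
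\end{proof}

\section{Other chains}\label{secMore}

Each of the following uses a different part of the generality of Theorem~\ref{thmCurrent}.

\mn
\emph{Nearly reversible chains.}
For a finite stationary chain, let
\[
\iota=\tfrac12\sum_{x,y}|\pi_xP(x,y)-\pi_yP(y,x)|.
\]

\begin{cor}
For any $n$ disjoint sets and $T\ge n$,
\[
\pr(X_0,\ldots,X_T\mbox{ meets all the sets})\le2\iota T/n+2\exp[-ne^{-2T/n}/384].
\]
\end{cor}

\begin{proof}
The distance between the laws of $X_{t-1}$ and $X_{t+1}$ given $X_t$ has mean $\iota$. So $\E J\le\iota T$, as in \eqref{JTV}. Now use Markov's inequality and Theorem~\ref{thmCurrent} with $j=n/2$.
\end{proof}

\noindent
The median time to meet all the sets is thus $\Omega(\min\{n\log n,\,n/\iota\})$. Independent sampling attains the first of these orders, and biased walk on the $n$-cycle the second.

\mn
\emph{Changing graphs.}
Let $G_1,G_2,\ldots$ be a fixed sequence of regular graphs of positive degree, not necessarily connected, on the same $n$ vertices. Let the $t$th step of the walk use $G_t$.

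\begin{cor}
Fix $C\ge1$ and $\gamma\in(0,1)$. If $G_{t+1}\ne G_t$ for at most $(1-\gamma)n$ values of $t$, then from any start the walk covers the vertices in $Cn$ steps with probability at most $\exp[-\Omega_{C,\gamma}(n)]$.
\end{cor}

\begin{proof}
At the cost of a factor $n$ we may take $X_0$ uniform. Given $X_t$, the vertex $X_{t-1}$ is then a uniform neighbor in $G_t$, and $X_{t+1}$ is a uniform neighbor in $G_{t+1}$. So $J\le(1-\gamma)n$, and Theorem~\ref{thmCurrent} applies with $m=\gamma n$.
\end{proof}

\noindent
One cannot take $\gamma=0$: alternating the two perfect matchings of an even cycle covers it in $n-1$ steps.

\mn
\emph{Empty balls.}
The largest ball avoided by $T$ independent uniform points of the torus $\mathbb R^d/\mathbb Z^d$ has volume about $(\log T)/T$. No stationary reversible sampler leaves smaller holes.

\begin{cor}
Fix $d$ and $\beta\in(0,1)$. For any stationary reversible chain on $\mathbb R^d/\mathbb Z^d$, the probability that $X_0,\ldots,X_T$ meets every ball of volume $\beta(\log T)/T$ is at most $\exp[-T^{1-\beta-o(1)}]$.
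\end{cor}

\begin{proof}
Let $s=\beta(\log T)/T$. Let $\cA$ consist of the balls of volume $s$ centered on a grid so fine that no point lies in more than $(1+1/T)s|\cA|$ of them. Equal weights with total $n=1/((1+1/T)s)$ then satisfy \eqref{packing}. Apply Theorem~\ref{thmCurrent} with $j=0$, noting that $ne^{-T/n}=T^{1-\beta-o(1)}$.
\end{proof}

\end{document}
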